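\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Prob}{\mathbf{Prob}}

\begin{document}

\title{On the Gap Between Choosability and Flexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In flexible list coloring, introduced by Dvo\v{r}\'ak, Norin, and Postle, some vertices request a color from their lists, and one seeks a list coloring that grants a fixed proportion $\eps$ of the requests. Much of the work on this notion asks, for one graph class at a time, how far the list size needed for flexibility lies above the choosability. We determine the order of this gap for the class of all $k$-choosable graphs.

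We prove that every $k$-choosable graph with $k\ge2$ is weighted $k^{-17}$-flexible for lists of size $2k-1$, whereas the bound obtained from degeneracy is exponential in $k$. Conversely, linearly many extra colors are necessary: for all large $k$ and every $\eps>0$, some $k$-choosable graph is not $\eps$-flexible for lists of size $\lfloor(1+10^{-10})k\rfloor$. In contrast, a single extra color always suffices for weak flexibility, where every vertex makes a request. We also find, up to a constant factor, the list size needed to keep a proportion $\eps\le1/2$ of any proper precoloring.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite. A \emph{list assignment} $L$ for a graph $G$ gives each vertex $v$ a set $L(v)$ of colors. An \emph{$L$-coloring} selects a color from every list so that adjacent vertices get different colors. The graph is \emph{$k$-choosable} if it has an $L$-coloring whenever all lists have at least $k$ colors, and its \emph{choosability} is the least such $k$.

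Lists record which colors are allowed, but not which are preferred. A \emph{request} is a function $r$ with $\dom(r)\subseteq V(G)$ and $r(v)\in L(v)$ for $v\in\dom(r)$. It is \emph{widespread} if $\dom(r)=V(G)$, and it is \emph{$\eps$-satisfiable} if some $L$-coloring agrees with $r$ on at least $\eps|\dom(r)|$ vertices. A \emph{weighted request} $w$ puts a weight $w(v,c)\ge0$ on each pair with $c\in L(v)$. It is \emph{$\eps$-satisfiable} if some $L$-coloring $\varphi$ has
\[
\sum_{v\in V(G)}w(v,\varphi(v))\ \ge\ \eps\sum_{v\in V(G)}\sum_{c\in L(v)}w(v,c).
\]
We call $G$ \emph{$\eps$-flexible for lists of size $\kappa$} if, for every assignment of lists of that size, all requests are $\eps$-satisfiable. Asking this only of widespread requests defines \emph{weak} $\eps$-flexibility, and asking it of weighted requests defines \emph{weighted} $\eps$-flexibility.

Flexibility is due to Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP}, who proved that $d$-degenerate graphs are weighted $\eps(d)$-flexible for lists of size $d+2$. The proportion of granted requests was improved in~\cite{KMMP,Adak}. Since flexibility implies choosability, the list size needed for a graph class lies between its choosability and its degeneracy plus two. This gap has been closed or narrowed for many classes of planar graphs~\cite{Choi,DMMP6,DMMP4,LMMZ} and of other sparse graphs~\cite{BB,BMS}. Weak flexibility was introduced by Choi et al.~\cite{Choi} and developed by Lidick\'y, Masa\v{r}\'{\i}k, Murphy, and Zerbib~\cite{LMMZ}, whose methods reach a larger class of planar graphs in the weak setting than in the weighted one.

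These results rely on the structure of the class at hand. We ask what follows from choosability alone: how many extra colors make all $k$-choosable graphs flexible, with $\eps$ depending only on $k$? By a theorem of Alon~\cite{Alon00}, such graphs have degeneracy $2^{O(k)}$, so some number of colors is enough. However, complete bipartite graphs show that the degeneracy can indeed be exponential~\cite{ERT}, so this route needs exponentially long lists. Our two main results show that the answer is $\Theta(k)$.

\begin{thm}\label{thm:upper}
For every $k\ge2$, every $k$-choosable graph is weighted $k^{-17}$-flexible for lists of size $2k-1$.
\end{thm}

\begin{thm}\label{thm:lower}
For all integers $s\ge1$ and $k\ge10^{10}s$ and every $\eps>0$, there is a $k$-choosable graph that is not $\eps$-flexible for lists of size $k+s$.
\end{thm}

We have not optimized the constants, and we do not determine the right coefficient of $k$ between $1+10^{-10}$ and $2$.

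The obstruction behind Theorem~\ref{thm:lower} disappears in the weak setting and in many sparse classes. Recall that the \emph{star chromatic number} is the least number of colors in a proper coloring in which any two color classes induce a forest of stars. It is bounded in every proper minor-closed class~\cite{NO}.

\begin{thm}\label{thm:one}
Let $k\ge2$.
\begin{itemize}
\item[\emph{(a)}] There exists $\eps=\eps(k)>0$ such that every $k$-choosable graph is weakly $\eps$-flexible for lists of size $k+1$.
\item[\emph{(b)}] Every $k$-choosable graph of star chromatic number at most $\sigma$ is weighted $(2\sigma(k+1))^{-2}$-flexible for lists of size $k+1$.
\end{itemize}
\end{thm}

Thus the list sizes needed for flexibility and for weak flexibility can differ by $\Omega(k)$. The list size in both parts of Theorem~\ref{thm:one} is optimal.

\begin{obs}\label{obs:tight}
For every $k\ge2$ and $\eps>0$, there is a $k$-choosable graph of star chromatic number at most $k+1$ that is not weakly $\eps$-flexible for lists of size $k$.
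\end{obs}

We also determine how the list size grows when more requests must be granted. A request is \emph{proper} if no two adjacent vertices request the same color. Let $\kappa(k,\eps)$ be the least $\kappa$ such that, in every $k$-choosable graph with lists of size $\kappa$, every proper request is $\eps$-satisfiable.

\begin{thm}\label{thm:trade}
For all $k\ge2$ and $0<\eps\le1/2$,
\[
\max\Big\{k,\ \frac{k\ln k}{20\ln(1/\eps)}\Big\}\ \le\ \kappa(k,\eps)\ \le\ 2k+\Big\lceil\frac{30k\ln k}{\ln(1/\eps)}\Big\rceil .
\]
\end{thm}

With lists of size $\kappa$, no graph is weighted $\eps$-flexible for $\eps>1/\kappa$. Our proof shows that this ratio is attained with lists of nearly linear size.

\begin{cor}\label{cor:opt}
For every $k\ge2$, every $k$-choosable graph is weighted $\frac1\kappa$-flexible for lists of size $\kappa=8k+4\lceil30k\log_2k\rceil$.
\end{cor}

By linear programming duality, this says that the fractional list packing number of Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCDK2} is $O(k\log k)$ for $k$-choosable graphs. The bound given by~\cite{CCDK1} is exponential in $k$.

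The earlier results closest to ours combine choosability with a degree condition. Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP} showed that $k$-choosable graphs of maximum average degree at most $k+1$ are $\eps(k)$-flexible for lists of size $k+1$. Theorem~\ref{thm:one}(a) is essentially their argument combined with Alon's theorem, and we include it for comparison with Theorem~\ref{thm:lower}. Kaul, Mathew, Mudrock, and Pelsmajer~\cite{KMMP} showed that a $k$-choosable graph $G$ is $1/\chi(G^2)$-flexible for lists of size $k+1$. This ratio tends to zero as the maximum degree grows, and by Theorem~\ref{thm:lower} it cannot in general be replaced by a positive function of $k$.

The same authors observed that no list size gives a ratio above $1/\rho(G)$, where the \emph{Hall ratio} $\rho(G)$ is the maximum of $|V(H)|/\alpha(H)$ over nonempty subgraphs $H$ of $G$. They asked whether the list size needed to reach $1/\rho(G)$ is bounded by a function of the choosability. Restricting a request to a largest independent subset of its domain, we see from Theorem~\ref{thm:trade} that lists of size $O(k\log k)$ give half of this ratio. For the exact ratio the answer is negative, since bipartite graphs with an edge have Hall ratio $2$ and $2$-degenerate graphs are $3$-choosable.

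\begin{obs}\label{obs:hall}
For every $\kappa$, there is a $2$-degenerate bipartite graph with at least one edge that is not $\frac12$-flexible for lists of size $\kappa$.
\end{obs}

\section{Methods - informal discussion}

A general $k$-choosable graph offers no reducible configurations. Instead, we grant a set of requests in such a way that every other vertex keeps $k$ colors, and we then apply choosability once.

To this end we reserve a random set of colors and grant only requests for reserved colors. This combines the removal of a small requested palette in~\cite{KMMP} with random choices on the whole palette, as in~\cite{Alon92,Adak}. A few vertices are left with fewer than $k$ unreserved colors, and their neighbors must give up their requests. This is harmless for a requesting vertex of bounded degree, but a vertex of huge degree may almost always have such a neighbor. Here we use choosability a second time. We show that each vertex can \emph{exempt} $k-1$ of its neighbors so that every vertex is exempted by all but boundedly many of its own neighbors. The exempted neighbors of a vertex cost it at most $k-1$ colors, which explains the list size $2k-1$.

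The main work is in Theorem~\ref{thm:lower}. A natural attempt is to take a large set $R$ of requesting vertices and to attach, to each $j$-subset of $R$, a gadget that forbids granting all $j$ requests. Such a graph is not $k$-choosable, because the lists of the gadgets can be changed to forbid every coloring of $R$. Our gadgets therefore only \emph{detect} that $j$ requests were granted. Their outputs feed a Boolean formula, which fails only when all $j$-subsets of some set of size $\eps|R|$ are detected. We show that, however the lists are changed, some coloring of $R$ avoids this event.

Logical gadgets were already used in~\cite{DNP}, where the lists force individual vertices to take specified colors. We cannot do that, since our gadgets must transmit information with lists of size $k+s$ and yet be colorable from all lists of size $k$. We store a truth value in the shape of a coloring. A proper coloring of the complement of the line graph of a bipartite graph $\Gamma$ partitions $E(\Gamma)$ into stars. If $\Gamma$ is an expander and few colors are used, then almost all of the stars are centered on the same side, and this side is the truth value. Weilacher~\cite{Wei} used a similar dichotomy between rows and columns in descriptive combinatorics. To control choosability, we join each gadget to a large clique. This is suggested by Ohba's theorem~\cite{Ohba} that joining a large clique to a graph makes its choosability equal to its chromatic number.

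\section{Methods - definitions and lemmas}

We write $[n]=\{1,\dots,n\}$, and $L(A)$ for the union of the lists of the vertices in $A$. For $R\subseteq V(G)$, let $N_k(R)$ be the set of vertices of $G$ with at least $k$ neighbors in $R$.

\begin{definition}[$(t,D)$-exemption]
Let $R\subseteq V(G)$. A \emph{$(t,D)$-exemption for $R$} assigns to each $u\in V(G)$ a set $F(u)$ of at most $t$ neighbors of $u$, in such a way that every $v\in R$ has at most $D$ neighbors $u$ with $v\notin F(u)$.
\end{definition}

All our upper bounds come from the following lemma.

\begin{lemma}\label{lem:reserve}
Let $G$ be a $k$-choosable graph with an assignment $L$ of lists of size $\kappa\ge k+t$. Let $r$ be a proper request such that $\dom(r)$ has a $(t,D)$-exemption, and let $0<p<1$. Then there is a random $L$-coloring $\varphi$ such that, for every $v\in\dom(r)$,
\[
\Prob[\varphi(v)=r(v)]\ \ge\ p\Big(1-D\binom{\kappa}{k}p^{\kappa-k}\Big).
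\]
\end{lemma}

\begin{proof}
Reserve each color independently with probability $p$. Call a vertex \emph{poor} if its list has fewer than $k$ unreserved colors. Let $S$ be the set of all $v\in\dom(r)$ such that $r(v)$ is reserved and $v\in F(u)$ for every poor neighbor $u$ of $v$. Color $S$ according to $r$.

Consider $u\notin S$. If $u$ is not poor, then its list has at least $k$ colors that are not used on $S$. If $u$ is poor, then all its neighbors in $S$ lie in $F(u)$, so at least $\kappa-t\ge k$ of its colors remain available. As $G-S$ is $k$-choosable, the coloring of $S$ extends to an $L$-coloring $\varphi$ of $G$.

Fix $v\in\dom(r)$ and condition on $r(v)$ being reserved. A poor vertex has at least $\kappa-k$ reserved colors other than $r(v)$ in its list. Hence any given vertex is poor with conditional probability at most $\binom{\kappa}{k}p^{\kappa-k}$. A union bound over the neighbors $u$ of $v$ with $v\notin F(u)$ gives the claimed lower bound for $\Prob[v\in S]$.
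\end{proof}

To find exemptions we need a sparsity estimate. It is a first moment argument of a standard kind, and part (b) is a weak form of Alon's theorem~\cite{Alon00}.

\begin{lemma}\label{lem:sparse}
Let $k\ge2$ and $b=k^{k+1}$, and let $G$ be $k$-choosable. Then
\begin{itemize}
\item[\emph{(a)}] $|R\cup N_k(R)|\le b|R|$ for every $R\subseteq V(G)$, and
\item[\emph{(b)}] $G$ is $3kb$-degenerate.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $W=N_k(R)\setminus R$. Give the vertices of $R$ pairwise disjoint lists of size $k$. For each $u\in W$, fix $k$ neighbors in $R$, and form the list of $u$ by picking a uniformly random color from each of their lists. All choices are independent. For a fixed coloring of $R$, the list of $u$ equals the set of colors of these $k$ neighbors with probability $k^{-k}$, and in that case $u$ cannot be colored. Since $G[R\cup W]$ is colorable for every outcome,
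\[
1\le k^{|R|}(1-k^{-k})^{|W|}.
\]
Thus $|W|\le|R|k^k\ln k\le(b-1)|R|$.

(b) Suppose that a subgraph $H$ on $n\ge1$ vertices has minimum degree at least $3kb$. Put each vertex of $H$ in $R$ independently with probability $1/(3b)$. A binomial random variable with integer mean $k$ is at least $k$ with probability at least $1/2$. So the expectation of $|N_k(R)|$ is at least $n/2$, while that of $b|R|$ is $n/3$. This contradicts (a).
\end{proof}

\begin{lemma}\label{lem:exempt}
If $k\ge2$ and $G$ is $k$-choosable, then $V(G)$, and hence each of its subsets, has a $(k-1,k^{5k})$-exemption.
\end{lemma}

\begin{proof}
Let $\emptyset\ne R\subseteq V(G)$. By Lemma~\ref{lem:sparse}, the graph $G[R\cup N_k(R)]$ has at most $3kb^2|R|$ edges. Hence some vertex of $R$ has at most $6kb^2=6k^{2k+3}\le k^{5k}$ neighbors in $N_k(R)$.

Starting from $R=V(G)$ and repeatedly removing such a vertex, we obtain an ordering $v_1,\dots,v_n$ of $V(G)$ in which each $v_i$ has at most $k^{5k}$ neighbors in $N_k(\{v_1,\dots,v_i\})$. Here $N_k$ is always taken in the whole graph $G$. Let $F(u)$ consist of the first $k-1$ neighbors of $u$ in this ordering, or of all its neighbors if there are fewer. If $v_i$ is a neighbor of $u$ outside $F(u)$, then $u\in N_k(\{v_1,\dots,v_i\})$. The lemma follows.
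\end{proof}

The remaining three lemmas are used for Theorem~\ref{thm:lower}. The first says that a large clique with arbitrary lists is no harder to color than one whose lists lie in a common palette of about $k$ colors.

\begin{lemma}\label{lem:palette}
Let $0\le t\le q$ and $k\ge2q$. Let $Q$ be a clique on $k-t$ vertices with lists of size $k$. Then there is a set $P$ of at most $k+q$ colors with the following property. For every set $U$ of colors with $|U|\le q$ and $|U\cap P|\le t$, the clique $Q$ can be colored from its lists without using $U$.
\end{lemma}

\begin{proof}
If some $A\subseteq Q$ has $|A|\ge q$ and $|L(A)|\le k+q$, fix such a set and let $P=L(A)$. Otherwise let $P=\emptyset$.

Suppose that the property fails for $U$. By Hall's theorem, some $Z\subseteq Q$ has $|L(Z)\setminus U|<|Z|$. Then $|Z|>k-q\ge q$ and $|L(Z)|<|Z|+q\le k+q$, so the set $A$ exists. Since $|Z|+|A|>k\ge|Q|$, there is a vertex $x\in Z\cap A$. As $L(x)\subseteq P$, we get
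\[
|L(Z)\setminus U|\ge|L(x)\setminus U|\ge k-t\ge|Z|,
\]
a contradiction.
\end{proof}

Next we color an independent set while spending only one color from each of two such palettes.

\begin{lemma}\label{lem:group}
Let $k>(9d+8)q$, and let $P$ and $P'$ be sets of at most $k+q$ colors each. Let $Z'\subseteq Z$ satisfy $|Z'|\le2$ and $|Z\setminus Z'|\le d$, and let each $z\in Z$ have a list of at least $k-2q$ colors. Then we can choose a color $g(z)$ from each list so that $|g(Z)\cap P|\le1$ and $|g(Z')\cap P'|\le1$.
\end{lemma}

\begin{proof}
Give a color outside $P$ to each element of $Z\setminus Z'$ whose list has one. Let $Z''$ be the rest of $Z\setminus Z'$. Each list of $Z''$ is contained in $P$ and misses at most $3q$ colors of $P$. Let $M$ be the set of colors of $P$ missing from at least one of these lists, so $|M|\le3dq$. Delete $M$ from the lists of $Z'$. They keep at least $h=k-(3d+2)q$ colors each.

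It suffices to color $Z'$ from these lists using at most one color of $P$ and at most one color of $P'$. Indeed, if a color of $P$ is used on $Z'$, then it is not in $M$, and we give it to all of $Z''$. If none is used and $Z''\ne\emptyset$, then $|P|\ge k-2q>|M|$, and we give all of $Z''$ the same color from $P\setminus M$.

If $|Z'|\le1$ or the two lists of $Z'$ intersect, one color is enough. If one of the two lists has a color outside $P\cup P'$, use that color and any color from the other list. So assume that the lists $L_1,L_2$ are disjoint subsets of $P\cup P'$. Then
\[
|P\cap P'|\le2(k+q)-2h=(6d+6)q<h.
\]
Thus each of $L_1,L_2$ meets at least one of $P\setminus P'$ and $P'\setminus P$. Since $|L_1\cup L_2|\ge2h>k+q$, each of $P\setminus P'$ and $P'\setminus P$ also meets at least one of $L_1,L_2$. It follows that one list meets $P\setminus P'$ and the other meets $P'\setminus P$. We choose colors from these two intersections.
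\end{proof}

The last lemma will be used to color the requesting vertices.

\begin{lemma}\label{lem:roots}
Let $k,j\ge2$ and $0<\eps\le1$, and let $R$ be a set of $n\ge j^2k^22^{2k/\eps+1}/\eps$ elements with lists $L(v)$ of size $k$. For each $j$-subset $T$ of $R$, let $P_T$ be a set of fewer than $2k$ colors. Then we can choose colors $f(v)\in L(v)$ so that every $S\subseteq R$ with $|S|\ge\eps n$ has a $j$-subset $T$ with $|f(T)\cap P_T|\le1$.
\end{lemma}

\begin{proof}
Call $S$ \emph{heavy for $f$} if $|f(T)\cap P_T|\ge2$ for all $j$-subsets $T$ of $S$. Subsets of heavy sets are heavy, and $f$ uses each color fewer than $j$ times on a heavy set. Suppose for contradiction that every choice $f$ has a heavy set of size at least $\eps n$.

We construct choices $f_1,f_2,\dots$ and sets $S_1,S_2,\dots$. At step $i$, call an element \emph{exhausted} if it lies in $k$ of the sets $S_1,\dots,S_{i-1}$. Stop if at least $\eps n/2$ elements are exhausted. Otherwise choose $f_i$ so that, for each $v$ that is not exhausted, $f_i(v)\ne f_h(v)$ whenever $h<i$ and $v\in S_h$. Take a heavy set for $f_i$ of size at least $\eps n$, and remove its exhausted elements to obtain $S_i$. Then $|S_i|\ge\eps n/2$. No element lies in more than $k$ of the sets $S_i$, so at most $2k/\eps$ sets are constructed before the process stops.

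By the pigeonhole principle, there are a set $I$ of $k$ indices and a set $W\subseteq\bigcap_{i\in I}S_i$ with $|W|\ge2^{-2k/\eps}\eps n/2\ge j^2k^2$. For $v\in W$ the colors $f_i(v)$, $i\in I$, are distinct, so they form the whole list $L(v)$. Since $W$ is heavy for each $f_i$ with $i\in I$, every color lies in fewer than $jk$ of the lists of $W$. Hence each of these lists meets fewer than $jk^2$ of them, counting itself. We can therefore greedily select a $j$-subset $T$ of $W$ whose lists are pairwise disjoint.

The $k$ sets $f_i(T)$, $i\in I$, are now pairwise disjoint, and each contains two colors of $P_T$. Thus $|P_T|\ge2k$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

Let $G$ be $k$-choosable, let $L$ have lists of size $\kappa=2k-1$, and let $w$ be a weighted request. Let each vertex request a color of maximum weight in its list. Restrict this request to the class of a proper $k$-coloring of $G$ on which its weight is largest. The resulting request $r$ is proper, and it carries at least a proportion $\frac1{k(2k-1)}\ge k^{-3}$ of the total weight.

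By Lemma~\ref{lem:exempt}, we may apply Lemma~\ref{lem:reserve} with $t=k-1$, $D=k^{5k}$, and $p=k^{-13}$. Since $D\le k^{10(k-1)}$ and $\binom{2k-1}{k}\le4^{k-1}\le k^{2(k-1)}$, we have
\[
D\binom{\kappa}{k}p^{\kappa-k}\le k^{-(k-1)}\le\frac12 .
\]
Each request of $r$ is thus granted with probability at least $p/2\ge k^{-14}$. By linearity of expectation, $w$ is $k^{-17}$-satisfiable.\qed

\section{Proof of Theorem \ref{thm:lower}}

Fix $s\ge1$ and $k\ge10^{10}s$. We may assume that $0<\eps\le1$. Set
\[
j=4s,\qquad \ell=20s,\qquad m=8\ell=160s,\qquad d=2000,\qquad q=(d+1)m=320160s .
\]
Then $(9d+8)q<6\cdot10^9s<k$. Let $R$ be a set of $n$ elements, called \emph{roots}, with $n$ as in Lemma~\ref{lem:roots}.

\subsection{The construction}

We begin with the formula. Take a Boolean variable $x_T$ for each $j$-subset $T$ of $R$, and let
\[
\Phi_0=\bigwedge_{\substack{S\subseteq R\\ |S|\ge\eps n}}\ \ \bigvee_{\substack{T\subseteq S\\ |T|=j}}\neg x_T .
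\]
We apply two standard transformations; see~\cite{Tovey}. First, as long as some clause $a\vee a'\vee C$ has more than three literals, replace it by $a\vee a'\vee z$ and $\neg z\vee C$, where $z$ is a new variable. Second, if a variable $x$ has $h>3$ occurrences, replace them by distinct variables $x^1=x,x^2,\dots,x^h$, and add the clauses $\neg x^i\vee x^{i+1}$ with indices modulo $h$.

In the resulting formula $\Phi$, each clause has between one and three literals, on distinct variables, and each variable occurs in at most three clauses. An assignment of the variables $x_T$ satisfies $\Phi_0$ if and only if it extends to an assignment satisfying $\Phi$.

\begin{claim}\label{cl:expander}
There is a $d$-regular bipartite multigraph $\Gamma$ with both parts of size $m$ in which any two $s$-sets from different parts are joined by an edge.
\end{claim}

\begin{proof}
Take the union of $d$ independent uniformly random perfect matchings. One matching has no edge between two given $s$-sets with probability at most $(1-s/m)^s\le e^{-s/160}$. So the probability that the claim fails for this multigraph is at most
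\[
\binom ms^2e^{-ds/160}\le\big((160e)^2e^{-12.5}\big)^s<1.\qedhere
\]
\end{proof}

For each variable $x$ of $\Phi$, take a separate copy of $\Gamma$ with parts $A_x$ and $B_x$. To add a \emph{port} with literal $x$ means to add $2\ell$ new edges forming $\ell$ paths of length two, each with its middle vertex in $A_x$ and its two ends in $B_x$. A port with literal $\neg x$ is defined in the same way with the two parts exchanged. We identify a port with its set of $2\ell$ edges.

Add one port for each occurrence of $x$ in $\Phi$, with the literal of that occurrence. If $x=x_T$ for some $T$, add one more port with literal $x_T$, called the \emph{input port} of $T$. These ports have at most $4\ell$ paths in total. As $m=8\ell$, we can and do choose all these paths pairwise vertex-disjoint. Call the resulting bipartite multigraph $\Gamma_x$.

The \emph{core vertices} of our graph $G$ are the roots and the edges of all the multigraphs $\Gamma_x$. We define sets of core vertices called \emph{bags}, and give each bag $X$ a \emph{budget} $t_X$.
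\begin{itemize}
\item[(B1)] For each variable $x$, the \emph{variable bag} $E(\Gamma_x)$ has budget $m$.
\item[(B2)] For each clause with $h$ literals, the \emph{clause bag} is the union of the $h$ ports added for this clause. It has budget $(2h-1)\ell$.
\item[(B3)] For each $j$-subset $T$ of $R$, the \emph{input bag} is the union of $T$ and the input port of $T$. It has budget $2\ell+1$.
\end{itemize}
All bag sizes and all budgets are at most $q$. An edge of a port lies in exactly two bags, and every other edge of $\Gamma_x$ lies in exactly one.

Two distinct core vertices are adjacent in $G$ precisely when they lie in a common bag, with two exceptions: two roots are never adjacent, and two edges of the same $\Gamma_x$ with a common end are never adjacent. Finally, for each bag $X$ we add a clique $Q_X$ on $k-t_X$ new vertices and join it completely to $X$. This completes the description of $G$. Theorem~\ref{thm:lower} follows from Lemmas~\ref{lem:notflex} and~\ref{lem:choosable} below.

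\subsection{Lists of size $k+s$}

\begin{lemma}\label{lem:notflex}
The graph $G$ is not $\eps$-flexible for lists of size $\kappa=k+s$.
\end{lemma}

\begin{proof}
Let the roots request pairwise distinct colors $r(v)\notin[\kappa]$, and let no other vertex make a request. A root $v$ gets the list $\{r(v)\}\cup[\kappa-1]$. For each $j$-subset $T$ of $R$, let $W_T=r(T)\cup[\kappa-j]$. Give the list $W_T$ to the vertices of the variable bag of $x_T$, of the clique of that bag, and of the clique of the input bag of $T$. All remaining vertices get the list $[\kappa]$. Let $\varphi$ be any coloring of $G$ from these lists.

\begin{claim}\label{cl:decode}
The variables of $\Phi$ can be given truth values so that $\varphi$ uses more than $2\ell-2s$ colors on every port whose literal is false.
\end{claim}

\begin{proof}
Fix a variable $x$. All vertices of its bag and of the clique of its bag have the same list. So $\varphi$ uses at most $\kappa-(k-m)=m+s$ colors on $E(\Gamma_x)$. Edges of one color pairwise intersect, and since $\Gamma_x$ is bipartite, they all have a common end. Choose one such end as the \emph{center} of the color.

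Every edge of $\Gamma_x$ contains a center. By Claim~\ref{cl:expander}, one of the two parts therefore contains more than $m-s$ centers. Set $x$ to true if $A_x$ does, and to false otherwise.

Suppose that $x$ is true, the other case being symmetric. Then fewer than $2s$ colors are centered in $B_x$. Consider a port with literal $\neg x$. Its paths are vertex-disjoint, so no color appears on two of them. If both edges of a path have the same color, then this color is centered at the middle vertex of the path, which is in $B_x$. This happens for fewer than $2s$ paths, and the claim follows.
\end{proof}

\begin{claim}\label{cl:sat}
These truth values satisfy $\Phi$.
\end{claim}

\begin{proof}
Suppose that all $h\le3$ literals of some clause are false. Its ports belong to distinct variables, so they are completely joined to each other in $G$. Each of them has more than $2\ell-2s$ colors, of which at most $j$ lie outside $[\kappa]$. The number of colors of $[\kappa]$ used on the clause bag and its clique therefore exceeds
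\[
k-(2h-1)\ell+h(2\ell-2s-j)=k+\ell-6hs\ge k+2s>\kappa,
\]
which is impossible.
\end{proof}

\begin{claim}\label{cl:input}
If $\varphi$ grants the requests of all roots in a $j$-set $T$, then $x_T$ is true.
\end{claim}

\begin{proof}
The set $T$, its input port, and the clique of its input bag are completely joined to each other, and all their colors lie in $W_T$. If $x_T$ were false, then the number of these colors would exceed
\[
j+(2\ell-2s)+(k-2\ell-1)=k+2s-1\ge\kappa=|W_T|.\qedhere
\]
\end{proof}

Let $S$ be the set of roots whose requests are granted. By Claim~\ref{cl:input}, $x_T$ is true for every $j$-subset $T$ of $S$. By Claim~\ref{cl:sat}, the formula $\Phi_0$ is satisfied. Hence $|S|<\eps n$, and $r$ is not $\eps$-satisfiable.
\end{proof}

\subsection{Lists of size $k$}

\begin{lemma}\label{lem:choosable}
The graph $G$ is $k$-choosable.
\end{lemma}

\begin{proof}
Let $L$ be any assignment of lists of size $k$. For each bag $X$, apply Lemma~\ref{lem:palette} to $Q_X$ with $t=t_X$, and let $P_X$ be the resulting set of colors. Then $|P_X|\le k+q<2k$. All neighbors of $Q_X$ outside $Q_X$ lie in $X$, and $|X|\le q$. It therefore suffices to find a proper coloring of the core vertices from their lists such that
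\begin{equation}\label{eq:budget}
\text{for every bag $X$, at most $t_X$ colors of $P_X$ are used on $X$.}
\end{equation}

Write $P_T$ for the set $P_X$ of the input bag $X$ of $T$. Color the independent set $R$ by a function $f$ given by Lemma~\ref{lem:roots}. Set $x_T$ to true if $|f(T)\cap P_T|\ge2$, and to false otherwise. By the choice of $f$, these values satisfy $\Phi_0$. Extend them to an assignment satisfying $\Phi$.

We partition each $E(\Gamma_x)$ into $m$ \emph{groups}. If $x$ is true, two edges are in the same group when they have the same end in $A_x$. If $x$ is false, we use the ends in $B_x$. Each group is independent in $G$. A port meets exactly $\ell$ groups if its literal is true, and exactly $2\ell$ groups otherwise.

\begin{claim}\label{cl:groups}
The coloring $f$ extends to a proper coloring of all core vertices from their lists such that, for every group $Z$ and every bag $X$, at most one color of $P_X$ is used on $Z\cap X$.
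\end{claim}

\begin{proof}
We color the groups one at a time. Let $Z$ be the next group, let $X$ be the variable bag containing it, and let $Z'$ be the set of its edges that lie in ports. Then $|Z\setminus Z'|=d$. All edges of $Z$ have a common end, and the paths of the ports are vertex-disjoint, so $Z'$ is contained in a single path. Thus $|Z'|\le2$, and $Z$ meets at most one bag $Y$ other than $X$, with $Z\cap Y=Z'$. If $Z'=\emptyset$, put $Y=P_Y=\emptyset$.

Every core vertex with a neighbor in $Z$ lies in $X\cup Y$. Delete from the lists of $Z$ all colors used so far on $X\cup Y$. At least $k-2q$ colors remain in each list. Now color $Z$ by Lemma~\ref{lem:group} with $P=P_X$ and $P'=P_Y$. Since $Z$ is independent, the coloring stays proper.
\end{proof}

We check~\eqref{eq:budget} for this coloring.
\begin{itemize}
\item A variable bag is the union of $m$ groups, and its budget is $m$.
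\item A clause with $h$ literals has a true literal. So its bag meets at most $\ell+2(h-1)\ell=(2h-1)\ell$ groups, which is its budget.
\item Consider the input bag of $T$, whose budget is $2\ell+1$. If $x_T$ is true, then the input port meets $\ell$ groups and $T$ has at most $j$ colors, and $\ell+j\le2\ell+1$. If $x_T$ is false, then the input port meets $2\ell$ groups, and at most one color of $P_T$ is used on $T$.
\end{itemize}
In each case Claim~\ref{cl:groups} gives~\eqref{eq:budget}. This finishes the proof of Lemma~\ref{lem:choosable}, and with it the proof of Theorem~\ref{thm:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}

Consider Lemma~\ref{lem:reserve} with $\kappa=k+1$, $t\le1$, $D\ge1$, and $p=\frac1{2D(k+1)}$. It grants each request with probability at least $\frac1{4D(k+1)}$. We use this for both parts.

(a) Let $G$ be a $k$-choosable graph on $n$ vertices with a widespread request. By Lemma~\ref{lem:sparse}(b), its average degree is at most $6k^{k+2}$. So at least half of its vertices have degree at most $D=12k^{k+2}$. Among these there is an independent set $R$ of size at least $n/(2k)$. Taking all sets $F(u)$ empty gives a $(0,D)$-exemption for $R$. Restricting the request to $R$, we obtain (a) with $\eps=\frac1{8Dk(k+1)}$.

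(b) Given a weighted request, let each vertex request a color of maximum weight. Restrict this request to the class $R$ of a star coloring with $\sigma$ colors on which its weight is largest. This keeps at least a proportion $\frac1{\sigma(k+1)}$ of the total weight.

For each other class $C$, choose a center in every star of $G[R\cup C]$. If $u\in C$ is not the center of its star, let $F(u)$ consist of that center. Let all other sets $F(u)$ be empty. If $v\in R$ has a neighbor $u\in C$ with $v\notin F(u)$, then $u$ is the center of their star, so $u$ is the only neighbor of $v$ in $C$. Thus $F$ is a $(1,\sigma)$-exemption for $R$. Each request on $R$ is granted with probability at least $\frac1{4\sigma(k+1)}$, and (b) follows.\qed

\begin{proof}[Proof of Observation~\ref{obs:tight}]
The graph $K_{k,k^k-1}$ is well known to be $k$-choosable. Indeed, if two lists on the side of size $k$ intersect, then that side can be colored with at most $k-1$ colors. Otherwise these lists have $k^k$ transversals, and one of them is not a list on the other side. In both cases the coloring extends.

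Now give the side of size $k$ pairwise disjoint lists, and use all their transversals but one as the lists of the other side. Then a fixed vertex $v$ on the first side gets the same color $c$ in every coloring. Attach $N$ leaves to $v$, each with a list containing $c$ and a request for $c$, and let the other vertices make arbitrary requests. The graph remains $k$-choosable. It has a star coloring in which the $k$ vertices of the first side get distinct colors and all other vertices share one more color. Fewer than $k+k^k$ requests can be granted, however large $N$ is.
\end{proof}

\section{Proof of Theorem \ref{thm:trade}}

Let $\lambda=\ln(1/\eps)$, so $\lambda\ge\ln2$.

\subsection{The upper bound}

We prove the following stronger statement.

\begin{lemma}\label{lem:keep}
Let $k\ge2$ and $0<\eps\le1/2$. Let $G$ be a $k$-choosable graph with an assignment $L$ of lists of size $\kappa=2k+\lceil30k\ln k/\lambda\rceil$, and let $r$ be a proper request. Then there is a random $L$-coloring that grants each request with probability at least $\eps$.
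\end{lemma}

\begin{proof}
We have $\kappa\le33k\log_2k$, and so $\binom\kappa k\le(e\kappa/k)^k\le(90\log_2k)^k\le k^{7k}$. For $p=\sqrt\eps$ we have $p^{\kappa-k}\le k^{-15k}$. By Lemmas~\ref{lem:reserve} and~\ref{lem:exempt}, each request is granted with probability at least $\sqrt\eps\,(1-k^{-3k})\ge\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Let $\kappa_0=\kappa/4$, which is the list size in Lemma~\ref{lem:keep} for $\eps=1/2$. Given a weighted request, order each list by nonincreasing weight, and let $L'(v)$ consist of the first $\kappa_0$ colors of $L(v)$.

Fix a partition of $V(G)$ into $k$ independent sets, some possibly empty. As in~\cite{Alon92}, assign each color to one of these sets, uniformly and independently. Let $v$ request the first color of $L'(v)$ assigned to the set containing $v$, if there is one. This request is proper. Apply Lemma~\ref{lem:keep} to it to obtain a random $L'$-coloring $\varphi$.

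For $i\le\kappa_0$, the color $\varphi(v)$ is among the first $i$ colors of $L(v)$ with probability at least
\[
\frac12\Big(1-\Big(1-\frac1k\Big)^i\Big)\ \ge\ \frac{i}{2\kappa_0}\Big(1-\Big(1-\frac1k\Big)^{\kappa_0}\Big)\ \ge\ \frac i\kappa,
\]
where the first inequality holds by concavity in $i$. For $i>\kappa_0$ this probability is $1$. So $w(v,\varphi(v))$ stochastically dominates the weight of a uniformly random color of $L(v)$. Taking expectations and summing over $v$ proves the corollary.
\end{proof}

\subsection{The lower bound}

Let $\kappa=\kappa(k,\eps)$. A clique on $k$ vertices shows that $\kappa\ge k$. Suppose for contradiction that $\kappa\le k\ln k/(20\lambda)$. Then $\lambda\le(\ln k)/20$, so $k\ge2^{20}$ and $1/\eps\le k^{1/20}$. Following~\cite{KMMP}, we use an unbalanced complete bipartite graph. Let $a=\lceil\kappa/\eps\rceil$ and $b=\binom a\kappa$. Then
\[
a\le2\kappa/\eps\le k^2\qquad\text{and}\qquad b\le(2e/\eps)^\kappa\le\eps^{-4\kappa}\le k^{k/5}.
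\]

The graph $K_{a,b}$ is $k$-choosable. To see this, assign each color independently to the side of size $a$ with probability $k^{-1/2}$, and to the other side otherwise. The expected number of vertices whose list has no color assigned to their side is at most $k^2e^{-\sqrt k}+k^{k/5}k^{-k/2}<1$.

Now let the vertices on the side of size $a$ request the distinct colors $1,\dots,a$, from arbitrary lists of size $\kappa$ containing them. Use all $\kappa$-subsets of $[a]$ as the lists of the other side. Granting any $\kappa$ requests leaves some vertex without a color. Hence at most $\kappa-1<\eps a$ requests can be granted, contrary to the definition of $\kappa$. This completes the proof of Theorem~\ref{thm:trade}.\qed

\begin{proof}[Proof of Observation~\ref{obs:hall}]
Take disjoint long even cycles $H_1,\dots,H_{2\kappa-1}$, and mark the vertices of each alternately black and white. Every vertex of $H_i$ has a list of size $\kappa$ containing $i$ and requests $i$. For each $\kappa$-subset $I$ of $[2\kappa-1]$, add two vertices with list $I$ and no request. Join the first to one black vertex of each $H_i$ with $i\in I$, and the second to one white vertex of each such $H_i$. Use each cycle vertex at most once in this way, and leave some vertex of each cycle unused.

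The graph is bipartite. It is $2$-degenerate, since each cycle can be removed vertex by vertex, starting from an unused vertex. To grant half of the requests, a coloring must, for every $i$, give the color $i$ to all black vertices or to all white vertices of $H_i$. The same alternative holds for all $i$ in some $\kappa$-set $I$. Then one of the two added vertices with list $I$ cannot be colored.
\end{proof}

\end{document}
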